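\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}

\begin{document}

\title{Transient and Permanent Chaos in an Immune Network\\ with Evolving Specificity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The antigen response of the Harada--Ikegami immune network has been known from simulations with five shapes. We analyse it for every odd number $n\ge5$ of shapes, when the source and the mutation are weak. A stable specific response exists in an explicit window of doses. Just above the window we prove that the network is chaotic. At the original suppression strength, and for suitable doses, this chaos is a transient with lifetime of order $e^{n/2}$. When suppression only slightly exceeds stimulation, chaos is permanent: the network has positive topological entropy, already for $n=5$. We also construct non-specific chaotic transients, with lifetime of order $\ln(1/\mu)$ in the mutation rate $\mu$. The proofs reduce the network to a billiard under gravity and use no computation.
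\end{abstract}

\section{Introduction}

An antibody does not fit one antigen only. Immature antibodies bind broadly, and somatic mutation narrows their range \cite{wed}. Harada and Ikegami \cite{HI} built this process into Jerne's idiotypic network \cite{jerne} by letting the width of recognition mutate on a shape space. In simulations they found a specific response at a fixed point and a non-specific response in a long chaotic transient. They called the latter a super-transient, but left the dependence on system size open. Here we prove that both kinds of response occur in their model. We determine how the dose window and a chaotic lifetime depend on the size of the network. We also show that chaos need not be transient, and that it need not lower specificity. The results concern weak source and weak mutation, not the parameter values simulated in \cite{HI}.

\section{Modeling a Network of Arbitrary Size}

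The shape space is the ring $\mathbb Z_n$, $n=2D+1\ge5$, with circular distance $|\cdot|$. A clone has a paratope $k$, an idiotope $j$ and a specificity level $m\in\{1,\dots,M\}$, where $M\ge2$. Its paratope binds shape $q$ with strength
\[
b^m_{kq}=\sigma_m^{-1}e^{-|k-q|/\sigma_m},\qquad \sigma_m=2^{M-m}.
\]
A static antigen of shape $0$ is present at dose $A$. Stimulation, suppression and growth rate are
\[
u_{km}=Ab^m_{k0}+\sum_{p,q,l}b^m_{kq}x_{pql},\qquad
w_j=\sum_{p,q,l}b^l_{pj}x_{pql},\qquad
g_{kjm}=u_{km}-\alpha w_j-d .
\]
We combine the growth rule and the mutation rule of \cite{HI} additively. One time step is
\begin{equation}\label{model}
x'_{kjm}=(1+g_{kjm}-\mu)x_{kjm}+\frac\mu2\,(x_{k,j,m-1}+x_{k,j,m+1})+s\,\mathbf 1_{m=1},
\end{equation}
with $x_{k,j,0}=x_{k,j,M+1}=0$. The mean specificity towards the antigen is
\[
Sp=\sum_{j,m}m\,x_{0jm}\Big/\sum_{j,m}x_{0jm}.
\]

We assume $1<\alpha\le2$ and $0<d\le0.1$. This includes the values $\alpha=2$, $d=0.1$ of \cite{HI}, where $n=M=5$. The two shapes $\pm D$ farthest from the antigen are written $\pm$. Put
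\[
\rho=e^{-1},\quad \tau=\rho^D,\quad \beta=\frac{1+\rho}2-\tau,\quad
\nu=\frac{1-\tau}\beta,\quad \theta=(\alpha-1)\tau,\quad A_c=\frac d{1-\theta\nu}.
\]
Then $1<\nu\le2$ and $d<A_c<0.14$. Positive constants $c,C$ may change from line to line. Unless $n$ has been fixed, they depend only on $d$ and $M$.

\section{Dynamical States of the Network}

\paragraph{The specific response.}
We begin with the dependence on the dose.

\begin{theorem}\label{T1}
Fix $n$, $\alpha$ and $A$, and let $s,\mu>0$ be sufficiently small.

(a) If $A<d$, there is an asymptotically stable positive fixed point, and $Sp\to1$ there as $s,\mu\to0$.

(b) If $d<A<A_c$, there is an asymptotically stable positive fixed point, and $Sp\to M$. It tends to the state with only the two clones $x_{0,\pm,M}=(A-d)/2\theta$.

For $A>A_c$ this two-clone state is unstable at $s=\mu=0$.
\end{theorem}

The window thus has width of order $(\alpha-1)d\,e^{-D}$. The proof needs to know which paratopes are stimulated most.

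\begin{lemma}\label{gap}
Suppose that idiotopes $+$ and $-$ each have total size $N/2$, with $N=\nu A$, and that no other idiotope is present. Then $u_{0M}=u_{\pm,M}=u^*:=A+\tau N$, and every other $u_{km}$ is at most $u^*-A/7$.
\end{lemma}

\begin{proof}
The equality is the definition of $\nu$. With $\rho_m=e^{-1/\sigma_m}$, let
\[
\phi_m(k)=\sigma_m^{-1}\left[A\rho_m^k+\tfrac12N(1+\rho_m)\rho_m^{D-k}\right].
\]
This function is convex. It equals $u_{\pm k,m}$ for $1\le k\le D$, and $\phi_m(0)\le u_{0m}$. Hence $u_{km}\le\max(u_{0m},u_{Dm})$ for all $k$. For $0<k<D$,
\[
\phi_M(k)=\frac{\phi_M(k-1)+\phi_M(k+1)}{\rho+\rho^{-1}}\le\frac{2u^*}{\rho+\rho^{-1}}<0.65\,u^* .
\]
For $m\le M-2$ we have $u_{km}\le(A+N)/4\le3A/4$. For $m=M-1$, the kernel is $1/2$ at distance zero and exceeds $b^M$ by at most $1/16$ elsewhere, because $t/2\le t^2+1/16$. Therefore
\[
u_{0,M-1}\le u^*-\frac A2+\frac N{16},\qquad
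u_{D,M-1}\le u^*+\frac A{16}-\frac{7N}{32}.
\]
Now use $A\le N\le2A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(a) At $s=\mu=0$ the origin has eigenvalues $1+Ab^m_{k0}-d\in(0,1)$. It continues to a stable fixed point $s\,\tilde x(s,\mu)$ with $\tilde x$ smooth. The vector $\tilde x(0,0)$ is positive on level $1$ and zero elsewhere, so $Sp\to1$.

(b) Take first $s=\mu=0$ and the two-clone state, of total size $N=(A-d)/\theta$. The condition $A<A_c$ says that $N<\nu A$. For $(k,m)\ne(0,M)$, the difference $u_{km}-u_{0M}$ is affine in $N$, negative at $N=0$, and non-positive at $N=\nu A$ by Lemma \ref{gap}. Also $w_j>w_\pm$ for $j\ne\pm$. So every absent clone has $-1<g<0$. If instead $A>A_c$, then $g_{+,+,M}=\beta(N-\nu A)>0$, which proves the last assertion.

The two remaining eigenvalues are $1-(A-d)$ and $1$. The second belongs to a vector that is odd under the reflection $(k,j)\mapsto(-k,-j)$. The implicit function theorem in the even subspace therefore gives a smooth family of fixed points. It remains to follow the simple eigenvalue $z(s,\mu)$ with $z(0,0)=1$.

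For $s=0$ the fixed point contains only clones $(0,\pm,m)$. Moving the same fraction of each level from idiotope $+$ to idiotope $-$ gives a line of fixed points. Hence $z(0,\mu)=1$.

For $\mu=0$, the only additional clones are $x_{kj1}=s/|g_{kj1}|+O(s^2)$. Normalize the odd eigenvector by $\delta x_{0,\pm,M}=\pm1$, and put $\vartheta_k=b^1_{k,+}-b^1_{k,-}$. The level-1 rows of the eigenvalue equation give $\delta x_{kj1}=s\vartheta_k/g_{kj1}^2+O(s^2)$. Oddness gives $\delta u_{0M}=0$ and $\delta w_+=\frac12\sum\vartheta_k\,\delta x_{kj1}$. The row of $(0,+,M)$ then reads
\[
z(s,0)=1-\frac{\alpha Ns}4\sum_{k,j}\frac{\vartheta_k^2}{g_{kj1}^2}+O(s^2).
\]
The sum is positive. Together with $z(0,\mu)=1$, this gives $0<z<1$ for all small $s>0$ and $\mu$.

In both cases the factors $1+g-\mu$ are positive near the fixed point, and it attracts a non-negative even orbit. So it is non-negative, and by \eqref{model} it is positive.
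\end{proof}

\paragraph{Beyond the window.}
For $A>A_c$ the anti-idiotypic paratopes $\pm$ enter. We call the six clones $(k,j,M)$ with $k\in\{0,+,-\}$ and $j=\pm$ the \emph{core}. Let $Z$ be the total size of all other clones, and put
\[
X_j=x_{0jM},\qquad P_k=x_{k,+,M}+x_{k,-,M},\qquad f_{kj}=x_{kjM}/P_k .
\]
Define $N^*$, $P^*$ and $\eps>0$ by
\[
N^*=\nu A,\qquad P^*=\frac{A-d-\theta N^*}{2\alpha\beta},\qquad
\eps^2=2\alpha\beta^2N^*P^*=(1-\tau)\,dA\,\frac{A-A_c}{A_c}.
\]
When $Z=0$, all six core growth rates vanish if both idiotopes have total size $N^*/2$ and $P_\pm=P^*$. Thus $\eps^2$ measures the excess dose, and $P^*$ is of order $\eps^2$.

With $F(z)=z-1-\ln z$ and $X_j^*=N^*/2-P^*(f_{+j}+f_{-j})$, we measure the distance from these stationary states by a version of Volterra's function \cite{volterra},
\[
W=\frac1{\alpha P^*}\sum_{j=\pm}X_j^*F(X_j/X_j^*)+\sum_{k=\pm}F(P_k/P^*).
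\]
A \emph{burst} of $P_\pm$ is a maximal stretch of time during which $P_\pm>P^*$. An orbit \emph{spells} the word $\omega_1\omega_2\cdots$ if it shows $\omega_1$ bursts of $P_+$, then $\omega_2$ bursts of $P_-$, then $\omega_3$ bursts of $P_+$, and so on. All orbits below are non-negative.

\begin{theorem}[Long chaotic transients]\label{T2}
There are constants $E,c,C$, independent of $n$ and $\alpha$, with the following property. Suppose that $\theta+\eps^2\le c\eps$ and $\mu,\,n^2s\le\eps^7$.

(a) Every word in the letters $2,3$ of length at most $c\eps/(\theta+\eps^2)$ is spelled by an orbit that starts with $Z\le\eps^5$ and keeps $1\le W\le E$ while spelling it. Each letter takes between $c/\eps$ and $C/\eps$ steps.

(b) For each $\eta\in(0,1)$ there are $c_\eta,C_\eta>0$ such that, if also $\eps^2/c_\eta\le\theta\le c_\eta\eps$, every orbit starting with $W\le E$ and $Z\le\eps^5$ has $W\le\eta$ at all times $t\ge C_\eta/\theta$.
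\end{theorem}

Take $\alpha=2$, fix $\eta$, and choose the dose so that $\eps^2=c_\eta e^{-D}$. Both parts then apply for all large $n$. The network can make a free sequence of binary choices whose length is of order $e^{n/4}$. This phase lasts for a time of order $e^{n/2}$, with matching upper and lower bounds, and it never recurs.

\begin{theorem}[Permanent chaos]\label{T3}
Fix $n$ and a number $Q>7$. Let $\eps$ be sufficiently small, $1<\alpha\le1+\eps^3$, and $\eps^Q\le s,\mu\le\eps^7/n^2$. Then \eqref{model} has a compact forward-invariant set of non-negative states with topological entropy at least $c\eps/\sqrt{\ln(1/\eps)}$, where $c$ depends on $n,Q,d,M$.
\end{theorem}

These conditions hold on a set of $(A,\alpha,s,\mu)$ with non-empty interior. We prove both theorems in three steps. The network is reduced to a mechanical system, that system is compared with a billiard, and the energy is then controlled.

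\paragraph{Reduction to a mechanical system.}
Let
\[
B=\begin{pmatrix}1-\tau&\rho-\tau\\ \rho-\tau&1-\tau\end{pmatrix},\qquad
\Gamma=\frac{B^2}{4\beta^2}=\frac1{1+\gamma}\begin{pmatrix}1&\gamma\\ \gamma&1\end{pmatrix}.
\]
Here $\gamma=2\varrho/(1+\varrho^2)$ with $\varrho=(\rho-\tau)/(1-\tau)$. Since $D\ge2$, we have $2-\sqrt3<\rho/(1+\rho)\le\varrho<\rho$. Hence $1/2<\gamma<0.65$. Introduce
\[
y_\pm=\ln\frac{P^*}{P_\pm},\qquad v=-\frac{B(X-X^*)}\eps,\qquad
H(y,v)=\tfrac12v^{T}\Gamma^{-1}v+\sum_\pm(e^{-y_k}-1+y_k).
\]
Let $\psi_\pm$ be the inflow into $P_\pm$ in one step, from mutation and source, divided by $P_\pm$. Put $\psi=\psi_++\psi_-$. We write $\Delta$ for the change in one step, and $\tO(z)$ for a quantity bounded by $CE^Cz$.

\begin{lemma}\label{step}
Let $\eps$ be small, $\theta\le\eps$, $\mu,n^2s\le\eps^7$ and $1\le E\le\ln^2\eps$. At a state with $W\le E$, $Z\le\eps^4$ and $\psi\le\eps^{5/4}$, we have $W=H+\tO(\eps)$ and
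\begin{align}
\Delta y&=\eps v+\tO(\eps^2+\psi),\qquad
\Delta v=\eps\,\Gamma(e^{-y}-1)+\tO(\eps^2+\theta),\label{newton}\\
\Delta W&=-\tfrac12\theta N^*(v_++v_-)^2+\tfrac12\eps^2|v|^2+G-(1+\tO(\eps))\psi\nonumber\\
&\qquad+\tO\big(\theta\eps+(\alpha-1)\eps^2+\eps^3\big),\label{energy}
\end{align}
where $0\le G\le\tO(\eps^2)$. All factors $1+g-\mu$ are positive. Moreover
\begin{equation}\label{outside}
\begin{aligned}
g_{kjm}&\le-c &&\text{if $(k,m)$ is not $(0,M)$ or $(\pm,M)$},\\
g_{kjM}&\le g_{k,\pm,M}-c\tau+\tO(\eps^2)&&\text{if $j\ne\pm$}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Write $\delta X=X-X^*$, $\delta P_\pm=P_\pm-P^*$ and $\delta P=(\delta P_+,\delta P_-)$. Put $\delta P_0=\delta X_++\delta X_-$ and $\delta N=\delta P_0+\delta P_++\delta P_-$. The bound on $W$ gives $\delta X=\tO(\eps)$ and $\delta P=\tO(\eps^2)$. Taylor expansion of $F$ gives $W=H+\tO(\eps)$.

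The core idiotope totals deviate from $N^*/2$ by $\delta I_j=\delta X_j+\sum_{k=\pm}f_{kj}\delta P_k$. With sums over core indices, put
\[
\delta u_k=\sum_jb^M_{kj}\delta I_j,\qquad
\delta w_j=\sum_kb^M_{kj}\delta P_k=\tau\,\delta N+(B\,\delta P)_j .
\]
Up to $O(\eps^4)$, the relative increments of $X_j$ and $P_k$, $k=\pm$, are
\begin{align*}
\delta u_0-\alpha\,\delta w_j&=-\theta\,\delta N-\alpha(B\,\delta P)_j,\\
\delta u_k-\alpha\sum_jf_{kj}\delta w_j+\psi_k&=-\eps v_k+\psi_k+\tO(\eps^2).
\end{align*}
Since $w_+-w_-=\tO(\eps^2)$, we have $\Delta f_{\pm,j}=\tO(\eps^2+\psi)$. Hence $\Delta X^*=\tO(\eps^4+\eps^2\psi)$. The definition of $\eps$ now gives \eqref{newton}.

The change of $X^*$ contributes $\tO(\eps^3+\eps\psi)$ to $\Delta W$, because $X^*F(X/X^*)$ has derivative $-\ln(X/X^*)=\tO(\eps)$ in $X^*$. For fixed $x^*$, multiplying $x$ by $1+g$ changes $x^*F(x/x^*)$ by exactly
\[
(x-x^*)\,g+x^*\big(g-\ln(1+g)\big).
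\]
The second terms are non-negative. Those of the $X_j$ give $G$, and those of $P_\pm$ give $\frac12\eps^2|v|^2+\tO(\eps^3+\eps\psi)$.

In the first terms, the inflow contributes $\sum(e^{-y_k}-1)\psi_k=-\psi+O(\eps^5)$, and the $O(\eps^4)$ errors contribute $\tO(\eps^3)$. The rest is evaluated with the identity $\sum_k\delta P_k\delta u_k=\sum_j\delta I_j\delta w_j$, in which $k$ runs over $0,+,-$. It equals
\[
-\frac{\alpha-1}{\alpha P^*}\Big(\tau\,\delta P_0\,\delta N+\alpha\sum_{k,j=\pm}\delta P_kf_{kj}\delta w_j\Big)
=-\frac{\theta\,\delta P_0^2}{\alpha P^*}+\tO\big(\theta\eps+(\alpha-1)\eps^2\big).
\]
As $v_++v_-=-2\beta\,\delta P_0/\eps$, this proves \eqref{energy}.

Every growth rate is at least $-\alpha N^*-d-\tO(\eps)>-0.7$. For $j\ne\pm$ we have $w_j-w_\pm\ge(\rho^{-1}-1)\tau P_0-P_+-P_--Z$. This inequality and Lemma \ref{gap} give \eqref{outside}.
\end{proof}

\paragraph{The billiard.}
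At high energy the exponentials in $H$ act as a hard floor. Consider two balls with heights $Y_\pm\ge0$ and velocities $V_\pm$ under unit gravity. A ball that lands with speed $a$ rebounds with speed $a$, and the velocity of the other ball jumps by $2\gamma a$. This is the wedge billiard \cite{LM} in oblique coordinates.

Put $\lambda=1-\gamma$ and $\kappa=\gamma/\lambda$. The \emph{landing speed} $a_k=(V_k^2+2Y_k)^{1/2}$ changes only when the other ball bounces. The conserved energy is
\[
\tfrac12V^T\Gamma^{-1}V+Y_++Y_-=\tfrac12\left[a_+^2+a_-^2+\kappa(V_+-V_-)^2\right].
\]
We fix it at $\Lambda/2$, where
\[
r=\lfloor1/\lambda\rfloor,\qquad \underline a=\frac1{\lambda(r+1)},\qquad
\overline a=\frac1{\lambda r},\qquad \Lambda=\kappa+\underline a^2+\overline a^2 .
\]
In our case $r=2$, but the arguments hold for any $\gamma\in[1/2,1)$.

A \emph{crossing} is an instant with $Y_+=Y_-$, and a \emph{run} is the motion between consecutive crossings. At a crossing, let $a$ be the landing speed of the ball that is becoming the lower one, and $p$ that of the other. The relative speed is
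\[
U(p,a)=\big[(\Lambda-p^2-a^2)/\kappa\big]^{1/2}.
\]
The other ball has velocity $(U^2+p^2-a^2)/2U$. So $(p,a)$ determines the state, and the common height is positive exactly when
\begin{equation}\label{tri}
|p-a|<U(p,a)<p+a .
\end{equation}

\begin{lemma}\label{billiard}
For each $\omega\in\{r,r+1\}^{\mathbb Z}$ there is a billiard orbit whose $i$th run consists of $\omega_i$ bounces of one ball, with the balls taking turns. Run $i$ starts from a state $(a_{i-1},a_i)\in[\underline a,\overline a]^2$ that depends continuously on $\omega$ in the product topology.
\end{lemma}

\begin{proof}
First, \eqref{tri} holds on the whole square. Since $1/(r+1)<\lambda\le1/r$ and $r\ge2$,
\[
|U^2-1|\le\frac{\overline a^2-\underline a^2}\kappa
=\frac{2r+1}{\lambda(1-\lambda)r^2(r+1)^2}\le\frac{2r+1}{r^3}\le\frac58 ,
\]
while $(p-a)^2\le1/4$ and $(p+a)^2\ge16/9$.

Next suppose that $(p,a)$ and $(a,a')$ satisfy \eqref{tri} and
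\begin{equation}\label{rec}
U(p,a)+U(a,a')=2\lambda\omega_i a .
\end{equation}
We claim that the run from $(p,a)$ has $\omega_i$ bounces and ends at $(a,a')$. Say $+$ is the lower ball, and let it bounce $\omega_i$ times while ignoring the floor for $-$. Each bounce raises $V_+-V_-$ by $2\lambda a$, so this difference goes from $-U(p,a)$ to $U'=U(a,a')$. The gap $Y_--Y_+$ is therefore concave in time, and ball $-$ ends with landing speed $a'$. At the last bounce the gap is $[a'^2-(a-U')^2]/2$, which lies in $(0,2aU')$ by \eqref{tri}. The lower bound and concavity show that $-$ has stayed above $+$. The upper bound shows that the gap closes before $+$ lands again. This proves the claim.

Given $p,a'\in[\underline a,\overline a]$, the left side of \eqref{rec} decreases in $a$. It is at least $2$ at $\underline a$ and at most $2$ at $\overline a$, and the right side obeys the reverse inequalities. So there is a unique root $a\in[\underline a,\overline a]$. The linearization of \eqref{rec} is
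\begin{equation}\label{lin}
\chi_1\,\delta(p^2)+(\chi_0+\chi_1+\chi_2)\,\delta(a^2)+\chi_2\,\delta(a'^2)=0,
\end{equation}
with $\chi_0=\lambda\omega_i/a$, $\chi_1=1/(2\kappa U(p,a))$ and $\chi_2=1/(2\kappa U')$. Replacing each $a_i$ by the root determined by its neighbours is thus a uniform contraction of the sequences $(a_i^2)$ in the supremum norm. Its fixed point is the required orbit. Letters at distance more than $L$ from $i$ affect $a_i$ by an amount exponentially small in $L$, which gives continuity.
\end{proof}

To compare the network with the billiard, interpolate $(y,v)$ linearly between integer times. At a crossing $y_+=y_-$ put
\[
R=2H/\Lambda,\qquad Y=y/R,\qquad V=v/\sqrt R,\qquad T=\eps t/\sqrt R .
\]
While Lemma \ref{step} applies, and over bounded intervals of $T$,
\begin{equation}\label{soft}
\dot Y=V,\qquad \dot V=\Gamma(e^{-RY}-1),\qquad H/R=\Lambda/2
\end{equation}
hold up to errors $\tO(\eps+(\theta+\psi)/\eps)$.

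\begin{lemma}\label{limit}
Let $R\to\infty$, let the errors in \eqref{soft} tend uniformly to zero, and let the initial state tend to that of a billiard run satisfying \eqref{tri} and \eqref{rec}. Then, until slightly after the end of that run, $Y$ converges uniformly to it, and $V$ converges uniformly away from the bounces. At each bounce of ball $k$, the variable $y_k$ crosses $[-2,2]$ once downwards and once upwards, so there is exactly one burst. If the error bounds are known only up to an earlier time, $Y$ converges uniformly up to that time.
\end{lemma}

\begin{proof}
The energy bounds $V$ and gives $Y\ge-o(1)$. So $Y$ converges along subsequences, and each limit falls freely while both heights are positive. It suffices to treat one bounce, say of $+$ with speed $a$.

Near this bounce $Y_-$ stays positive, so $\dot V_--\gamma\dot V_+=-\lambda+o(1)$. Hence $(V_--\gamma V_+)^2/2\lambda+Y_--\gamma Y_+$ is constant up to $o(1)$. Subtracting it from $H/R$ and dividing by $1+\gamma$ gives, uniformly,
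\begin{equation}\label{normal}
\frac{V_+^2}2+Y_++\frac{e^{-RY_+}}{(1+\gamma)R}=\frac{a^2}2+o(1).
\end{equation}
The function $V_++T$ is bounded and non-decreasing up to $o(1)$, so it converges along a further subsequence. The equation for $\dot V_+$ also shows that $\int e^{-RY_+}dT$ is bounded. The limit therefore satisfies $V_+^2+2Y_+=a^2$ almost everywhere.

By monotonicity the limiting $V_+$ changes sign at most once near the bounce. Since $Y_+\ge0$, it does so at the bounce. Continuity of $V_--\gamma V_+$ gives the jump $2\gamma a$ in $V_-$. This identifies the limit. Monotone functions converge locally uniformly wherever their limit is continuous, which gives the assertion on $V$.

Finally, \eqref{normal} shows that $|V_+|\to a$ where $|y_+|\le2$, and that $y_+\to-\infty$ where $V_+$ vanishes near the bounce. As $V_+$ cannot return from about $a$ to about $-a$, the band is crossed once in each direction.
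\end{proof}

By compactness, the convergence is uniform over compact families of runs and of $\gamma$. We now join runs together by stretching arcs, as in the theory of topological horseshoes \cite{KY,PZ}.

Fix $\omega$, its sequence $(a_i)$, and a small $\xi>0$. At the $i$th crossing of a network orbit, compute $(p,a)$ from $(Y,V)$ and put $e_i=a^2-a_i^2$. An \emph{$i$-arc} is a continuous family of orbits, indexed by a closed interval, with the following properties.
\begin{itemize}
\item Each orbit has spelled $\omega_1\cdots\omega_{i-1}$, with $Y$ within $C\xi$ of the corresponding billiard runs.
\item At the $i$th crossing, $|p^2-a_{i-1}^2|\le\xi+\xi^2$ and $|e_i|\le\xi$.
\item The time of that crossing depends continuously on the orbit, and $e_i$ takes the values $-\xi$ and $\xi$ at the two ends.
\end{itemize}

\begin{lemma}\label{arc}
Let $\xi$ be small, and then let $R$ be large and the errors in \eqref{soft} small. Every $i$-arc on which these conditions hold during run $i$ contains an $(i+1)$-arc. The thresholds do not depend on $i$ or $\omega$.
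\end{lemma}

\begin{proof}
The state at the crossing is within $O(1/R)$ of the billiard state $(p,a)$. Define $a'$ by \eqref{rec}. For small $\xi$ the strict inequalities \eqref{tri} persist. By Lemma \ref{limit}, the orbit shows $\omega_i$ bursts and then crosses transversally, with squared landing speeds within $\xi^2$ of $(a^2,a'^2)$. Transversality makes the new crossing time continuous.

At an end with $e_i=\pm\xi$, equation \eqref{lin} gives
\[
\mp e_{i+1}\ge(1+\chi_0/\chi_2)\,\xi-O(\xi^2)>\xi .
\]
So $e_{i+1}$ maps some subinterval onto $[-\xi,\xi]$, taking ends to ends.
\end{proof}

A $1$-arc exists at any large energy allowed by Lemma \ref{step}. Take the billiard states $(a_0,a)$ with $|a^2-a_1^2|\le2\xi$ and with $+$ becoming the lower ball. Scale them to obtain $(y,v)$, set $f_{\pm,j}=1/2$, and give every non-core clone the size $s(\mu/2)^{m-1}$. Then pass to a subinterval. It remains to keep the orbits in the range where Lemmas \ref{step} and \ref{arc} apply.

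\paragraph{The lifetime of chaos.}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $\xi$, and then fix $E$ so large that $W\ge E/4\ge1$ makes $R$ large enough for Lemma \ref{arc}. While $W\le E+1$ and $Z\le\eps^4$, we have $\psi=O(\eps^5)$ and $\Delta W=O(\theta+\eps^2)$. The errors in \eqref{soft} are $O((\theta+\eps^2)/\eps)$, which is small by assumption.

To control $Z$, give each non-core clone $(k,j,M)$ with $k=0,\pm$ the weight $P_k^*/P_k$, where $P_\pm^*=P^*$ and $P_0^*=N^*$. Give the other non-core clones weight one. The weighted sum $\widetilde Z$ is comparable to $Z$. Since $P_k'/P_k\ge1+\min_\pm g_{k,\pm,M}-\mu$, the bounds \eqref{outside} give
\begin{equation}\label{Z}
\widetilde Z'\le(1-c\tau+C\eps^2)\widetilde Z+C\eps^7 .
\end{equation}

(a) Start a $1$-arc with $W$ near $E/2$. For $t\le c/(\theta+\eps^2)$ we have $E/4\le W\le E$, and \eqref{Z} gives $Z=O(\eps^5)$. Each run takes a number of steps of order $1/\eps$. Applying Lemma \ref{arc} repeatedly proves (a).

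(b) Consider the flow $\dot y=v$, $\dot v=\Gamma(e^{-y}-1)$. If $v_++v_-$ vanishes on a time interval, then $y_++y_-$ is constant there and $e^{-y_+}+e^{-y_-}=2$. This forces $y$ to be constant, and then $y=v=0$. By compactness, $\int_0^1(v_++v_-)^2$ is at least some $m_\eta>0$ on all solutions with $\eta/4\le H\le E+1$.

By \eqref{newton} and Gronwall's inequality, $\lceil1/\eps\rceil$ steps of the network follow this flow to within $O(\eps+\theta/\eps)$. If such a stretch starts with $\eta/2\le W\le E$, then \eqref{energy} shows that the total change of $W$ is at most
\[
-c\,m_\eta\theta/\eps+C(\theta+\eps)\le-\tfrac12c\,m_\eta\theta/\eps,
\]
provided $c_\eta$ is small. Within any stretch $W$ varies by $O(\theta/\eps)\le\eta/4$. So $W$ falls below $\eta/2$ within $C_\eta/\theta$ steps and afterwards never exceeds $\eta$. Since $\eps^2\le c_\eta\tau$, inequality \eqref{Z} keeps $Z=O(\eps^5)$ for all time.
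\end{proof}

In Theorem \ref{T3} the damping term in \eqref{energy} is negligible. The term $\frac12\eps^2|v|^2$ raises the energy, and the inflow $\psi$ lowers it whenever $P_\pm$ becomes very small. We show that these two effects confine $W$ to an interval.

\begin{proof}[Proof of Theorem \ref{T3}]
Put $\ell=\ln(1/\eps)$ and use Lemma \ref{step} with $E=\ell^2$. Write $s\mu^{M-1}=\eps^{K+3}$, so that $4\le K\le QM$.

\emph{Clones outside the core.} Now $\tau$ is fixed, so \eqref{outside} gives $g\le-c$ for every non-core clone. Hence $Z=O(\eps^7)$. For $k,j=\pm$ and $m<M$, the bounds
\[
s(\mu/2)^{m-1}\le x_{kjm}\le C_1^ms\mu^{m-1}+C_1\mu P_k
\]
hold initially, and they persist if $C_1$ is a large constant. The lower bound is immediate from \eqref{model}. For the upper bound, use $x_{kjM}\le P_k$ in \eqref{model}. The first term is then multiplied by at most $1-c+1/C_1+C_1\mu^2$, and the second by at most $1-c+\mu+1/C_1$, while $P_k'/P_k=1+o(1)$. It follows that
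\begin{equation}\label{psi}
c\,\eps^{K+1}e^{y_k}\le\psi_k\le C\eps^{K+1}e^{y_k}+C\mu^2 .
\end{equation}

\emph{Choice of words.} Let $h\le\Lambda/2$ be the supremum of the heights $Y_\pm$ on the billiard orbit whose word has a single letter $r+1$ and all other letters $r$. We use arbitrary concatenations of the two blocks
\[
r^L\,(r+1)\,r^L\qquad\text{and}\qquad r^L\,(r+1)\,r^{L+1},
\]
where powers denote repetition. By the continuity in Lemma \ref{billiard}, the greatest height in each block tends to $h$ as $L\to\infty$, uniformly over concatenations. Fix $L$ and $\xi$ so that, on the orbits of our arcs, the greatest value of $Y_\pm$ in each block differs from $h$ by at most $h/(10QM)$. Put
\[
W_1=\Lambda\,(K-\tfrac12)\,\ell/(2h)\ \ge3\ell .
\]

\emph{Confinement.} Start a $1$-arc with $W$ near $2\ell$. We show by induction that $\ell-1\le W\le W_1$ at the start of every block.

A block lasts $O(\sqrt\ell/\eps)$ steps. As long as $\psi\le\eps^{5/4}$, equation \eqref{energy} shows that $W$ changes by $o(1)$ during the block, and the errors in \eqref{soft} are $o(1)$. Lemma \ref{limit} and the choice of $W_1$ then give $y_\pm\le(K-\frac13)\ell$. By \eqref{psi} this implies $\psi=O(\eps^{4/3})$. Since $y$ changes by $o(1)$ in one step, the bound $\psi\le\eps^{5/4}$ cannot fail. Lemma \ref{arc} therefore applies throughout the block.

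Suppose the block starts with $W\ge W_1-1$. Then one of $y_\pm$ reaches $(K-\frac23)\ell+1$. It stays above $(K-\frac23)\ell$ for at least $c/(\eps\sqrt\ell)$ steps, and during these steps $\psi\ge c\eps^{5/3}$. The inflow term in \eqref{energy} thus removes at least $c\eps^{2/3}/\sqrt\ell$. All other terms sum to $\tO(\eps)$ over the block. So $W$ decreases.

Suppose the block starts with $W\le\ell$. Then $y_\pm\le\ell+2$, and \eqref{psi} gives $\psi=O(\eps^4)$. As $\theta\le\eps^3$, we get $\Delta W\ge\frac12\eps^2|v|^2-\tO(\eps^3)$. By Lemma \ref{limit}, $|v|\ge1$ during a fixed fraction of the block. So $W$ increases. In the remaining case a change of $o(1)$ cannot take $W$ out of $[\ell-1,W_1]$. This completes the induction.

\emph{Entropy.} The arcs are nested compact intervals, so every infinite concatenation is spelled by some orbit. The closure of the union of these orbits is compact and forward invariant, and $y$ is continuous on it. By the band-crossing statement of Lemma \ref{limit}, two of the orbits whose values of $y$ stay within distance $1$ have the same sequence of bursts. The choices of the first $J$ blocks therefore give $2^J$ orbits that separate by a fixed distance within $CJ\sqrt\ell/\eps$ steps. This is the stated bound.
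\end{proof}

\paragraph{Specificity and topology.}
The fixed point of Theorem \ref{T1}(b) is dominated by two clones, joined only by links of strength $e^{-D}$. In the chaotic states four anti-idiotypic clones join them through links of order one. This agrees with the observation in \cite{HI} that chaos comes with a richer network. The new clones also restrain the response: the slope of the total population against the dose drops from $e^D/(\alpha-1)$ to $\nu\le2$.

The orbits of Theorems \ref{T2} and \ref{T3} nevertheless have $Sp=M-O(\eps^4)$. Chaos therefore does not by itself make a response non-specific. Non-specific chaos does occur, at a higher dose.

\begin{theorem}[Non-specific transients]\label{T4}
For each $n$ there are $\alpha>1$, $s>0$ and a dose $A$, as close to $2^{M-1}d$ as we wish, with the following properties. At $\mu=0$ there is a compact forward-invariant set $\Omega$ of positive entropy on which $Sp=1$. There are $c,C>0$, depending on these parameters, such that for all small $\mu>0$:

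(a) an orbit starting in $\Omega$ stays within $\sqrt\mu$ of the corresponding $\mu=0$ orbit for $c\ln(1/\mu)$ steps, and so has $Sp=1+O(\sqrt\mu)$ during that time;

(b) every orbit leaves a fixed neighbourhood of $\Omega$ within $C\ln(1/\mu)$ steps.
\end{theorem}

\begin{proof}
At $\mu=0$ the states supported on level $1$ form an invariant set. Dividing $x$, $A$ and $s$ by $\sigma_1$ turns it into a network with $M=1$ and kernel $\rho^{|k-j|}$, where now $\rho=e^{-1/\sigma_1}$.

The proof of Theorem \ref{T3} applies to this network. Lemma \ref{gap} holds with gap $(1-2/(\rho+\rho^{-1}))A$. We still have $1/2<\gamma<1$, so Lemmas \ref{billiard}--\ref{arc} hold with $r=\lfloor1/\lambda\rfloor$. With $s=\eps^{K+3}$, the bound \eqref{psi} is immediate from $\psi_k=2s/P_k$. This gives $\Omega$.

Near $\Omega$ the maps with and without mutation are Lipschitz and differ by $O(\mu)$. Their orbits differ by at most $\mu C^t$ at time $t$, which gives (a).

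For (b), return to the original units. The estimates for $k=0$ in Lemma \ref{gap} use only $N\le2A$, and they give $u_{0M}-u_{01}\ge A/4-o(1)$ on $\Omega$ as $\eps\to0$. Since $g_{0,+,1}=o(1)$ there, we have $g_{0,+,M}-\mu\ge A/5$ in a neighbourhood of $\Omega$. After $M$ steps in this neighbourhood, $x_{0,+,M}\ge s(\mu/2)^{M-1}$. This clone then grows geometrically, so the orbit leaves within $C\ln(1/\mu)$ steps.
\end{proof}

The reports of chaos in idiotypic networks that we know of rest on simulation \cite{HI,DPK,CBSV,IU}, as does recent work on conservative four-species systems \cite{CKDB}. Proofs exist for other Lotka--Volterra systems, using periodic forcing \cite{PZ} or interaction matrices designed for the purpose \cite{KV}. The closest result is that of Alishah, Duarte and Peixe \cite{ADP}, who find horseshoes at high energy in particular conservative replicator flows. Here the kernel is prescribed and the antigen is constant. The energy is also not conserved, so it has to be confined together with the choice of bursts.

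Several ingredients are known. Wojtkowski proved hyperbolicity of wide wedge billiards \cite{woj}, and their symbolic coding was studied in \cite{SG}. Lemma \ref{billiard} is an explicit form of that hyperbolicity, suited to our use. The passage from steep potentials to billiards goes back at least to \cite{bog}; see also \cite{TR}. Energy gain caused by a finite time step is familiar from learning in zero-sum games \cite{BP}. What we add is the reduction of the immune network to this billiard, the balance \eqref{energy}, and the four theorems.

\section{Concluding Remarks}

For weak source and mutation, the fixed-point and chaotic responses seen in \cite{HI} can be established at every odd size $n\ge5$. The weakest link $e^{-D}$ sets both the width of the specific window and the damping of the oscillations above it. This yields a lifetime exponential in the size, the property usually associated with super-transients \cite{CK}. Its cause here is slow loss of energy. When the damping is weak enough, the discrete time step and the inflow of new cells together sustain chaos for ever.

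Our chaos is topological, and we have not shown that it attracts typical initial states. Theorem \ref{T2}(b) gives entry into a small neighbourhood of the stationary response, not convergence to a point. At $\alpha=2$ we prove chaos only for large $n$, and Theorems \ref{T3} and \ref{T4} need $\alpha$ near $1$. Even $n$, and the values $s=1$, $\mu=0.3$ simulated in \cite{HI}, remain open.

\begin{thebibliography}{99}
\bibitem{wed} G.~J. Wedemayer et al., Structural insights into the evolution of an antibody combining site, Science 276 (1997) 1665.
\bibitem{HI} K. Harada and T. Ikegami, Evolution of multispecificity in an immune network, arXiv:chao-dyn/9906039. See also their Evolution of specificity in an immune network, J. Theor. Biol. 203 (2000) 439.
\bibitem{jerne} N.~K. Jerne, Towards a network theory of the immune system, Ann. Immunol. 125C (1974) 373.
\bibitem{volterra} V. Volterra, \emph{Le\c cons sur la th\'eorie math\'ematique de la lutte pour la vie}, Gauthier-Villars, 1931.
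\bibitem{LM} H.~E. Lehtihet and B.~N. Miller, Numerical study of a billiard in a gravitational field, Physica D 21 (1986) 93.
\bibitem{KY} J. Kennedy and J.~A. Yorke, Topological horseshoes, Trans. Amer. Math. Soc. 353 (2001) 2513.
\bibitem{PZ} M. Pireddu and F. Zanolin, Chaotic dynamics in the Volterra predator-prey model via linked twist maps, Opuscula Math. 28, no.~4 (2008).
\bibitem{DPK} R.~J. De Boer, A.~S. Perelson and I.~G. Kevrekidis, Immune network behavior II, Bull. Math. Biol. 55 (1993) 781.
\bibitem{CBSV} V. Calenbuhr, H. Bersini, J. Stewart and F.~J. Varela, Natural tolerance in a simple immune network, J. Theor. Biol. 177 (1995) 199.
\bibitem{IU} S. Itaya and T. Uezu, Analysis of immune network dynamical system model with small number of degrees of freedom, arXiv:nlin/0002033.
\bibitem{CKDB} H. Christodoulidi, T.~E. Kouloukas, L.~B. Drossos and T. Bountis, Integrable and chaotic 4-dimensional Lotka--Volterra models and population sustainability, arXiv:2609.13797.
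\bibitem{KV} V. Kozlov and S. Vakulenko, On chaos in Lotka--Volterra systems: an analytical approach, Nonlinearity 26 (2013) 2299.
\bibitem{ADP} H.~N. Alishah, P. Duarte and T. Peixe, Asymptotic Poincar\'e maps along the edges of polytopes, arXiv:1411.6227; Asymptotic dynamics of Hamiltonian polymatrix replicators, arXiv:2102.12008.
\bibitem{woj} M.~P. Wojtkowski, A system of one dimensional balls with gravity, Commun. Math. Phys. 126 (1990) 507.
\bibitem{SG} T. Szeredi and D.~A. Goodings, Classical and quantum chaos of the wedge billiard I, Phys. Rev. E 48 (1993) 3518.
\bibitem{bog} O.~I. Bogoyavlensky, On perturbations of the periodic Toda lattice, Commun. Math. Phys. 51 (1976) 201.
\bibitem{TR} D. Turaev and V. Rom-Kedar, Elliptic islands appearing in near-ergodic flows, Nonlinearity 11 (1998) 575.
\bibitem{BP} J.~P. Bailey and G. Piliouras, Multiplicative weights update in zero-sum games, Proc. ACM Conference on Economics and Computation (2018).
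\bibitem{CK} J.~P. Crutchfield and K. Kaneko, Are attractors relevant to turbulence?, Phys. Rev. Lett. 60 (1988) 2715.
\end{thebibliography}

\end{document}
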